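\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\size}[1]{\lVert #1 \rVert}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\Opt}{\textnormal{\textsc{Opt}}}
\newcommand{\Alg}{\textnormal{\textsc{Alg}}}
\newcommand{\SoS}{\textnormal{\textsc{Sos}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rin}{r^{\mathrm{in}}}
\newcommand{\rout}{r^{\mathrm{out}}}

\title{An optimal 7/4-competitive algorithm\\ for online vertex cover on forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the optimal competitive ratio of online vertex cover on forests under edge arrivals is exactly $7/4$, for fractional as well as for randomized integral algorithms. The fractional ratio was known to lie between $1.690$ and $1.75$. We give a lower bound of $7/4$, valid on growing trees of maximum degree four, and an algorithm that attains it with an integral cover. Our lower-bound method also settles vertex cover under general vertex arrivals: it raises the lower bound from $1.824$ to the ratio $1.9007\ldots$ of the algorithm of Wang and Wong.
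\end{abstract}

\section{Introduction}

An instance of \emph{online fractional vertex cover with edge arrivals} is a sequence of edges on a known vertex set~$V$. Every vertex~$x$ carries a weight~$y_x$, which starts at~$0$ and can never be lowered. When an edge $(u,v)$ is presented, the algorithm must reach $y_u+y_v\ge 1$ before it sees the next edge. Its cost is $\size{\vy}:=\sum_x y_x$. The algorithm is \emph{$\rho$-competitive} if $\size{\vy}\le\rho\cdot\Opt$ at all times, where $\Opt$ is the least cost of a fractional cover of the edges presented so far.

We consider instances whose edges form a forest, so $\Opt$ is also the size of a smallest vertex cover. An instance is a \emph{growing tree} if each edge after the first joins a new leaf to the current tree.

\paragraph{Online integral vertex cover.}
In the integral problem, the algorithm keeps a vertex cover $X\subseteq V$ from which no vertex may be removed. A randomized algorithm is $\rho$-competitive if $\E|X|\le\rho\cdot\Opt$ for every input fixed in advance. The numbers $y_x=\Pr[x\in X]$ then define a deterministic fractional algorithm with the same ratio, and randomized fractional algorithms can be averaged in the same way. We therefore prove upper bounds for randomized integral algorithms and lower bounds for deterministic fractional ones.

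\paragraph{Previous work.}
On arbitrary graphs, and even on bipartite ones, Tang and Zhang~\cite{TZ} proved that the trivial ratio~$2$ is optimal. For fractional cover on forests, Balig\'acs et al.~\cite{BBD} obtained the ratio $11/6$. Bienkowski~\cite{Bie} improved it to $4-\sqrt5\approx1.764$, and independently Bosek, Gutowski, Putra and Zych-Pawlewicz~\cite{BGPZ} improved it to~$7/4$. The last two algorithms also maintain a fractional matching with the reciprocal ratio. Bosek et al.\ showed that $4/7$ is optimal for matching, but left the cover problem open. The best lower bound they report, due to Bromblik, is $(9-\sqrt5)/4\approx1.691$ (see \cite[Section~2]{BGPZ}).

These cover algorithms are fractional. The usual lossless rounding~\cite{WW} needs the bipartition in advance, and a forest whose trees may still be joined does not provide it. We know of no earlier integral algorithm with ratio below~$2$ on all forests.

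Under \emph{general vertex arrivals}, each vertex comes with its edges to the earlier vertices. Wang and Wong~\cite{WW} gave a fractional algorithm for this model with ratio $\rho^\star\approx1.9008$. Tang~\cite{Tan} showed that $1/\rho^\star$ is optimal for matching. For vertex cover, the best lower bound was $1+\sqrt e/2\approx1.824$, by Lu~\cite{Lu}.

\paragraph{Our results.}
We close the problem on forests. Our randomized algorithm \textsc{Star-or-Split} (\SoS) keeps an integral cover and is $7/4$-competitive (Theorem~\ref{thm:upper}). No algorithm has a smaller ratio, even if it is fractional, an additive constant is allowed, and the input is a growing tree of maximum degree four (Theorem~\ref{thm:lower}).

The same tools give the optimal ratio on forests for each smaller degree bound (Theorem~\ref{thm:degree}). They also show that $\rho^\star$ is optimal under general vertex arrivals, already on bipartite graphs and on growing trees with vertex costs (Theorem~\ref{thm:vertex}).

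\paragraph{Related techniques.}
Storing a credit in each component and spending it when two components merge is the idea behind the analyses in~\cite{Bie,BGPZ}. Our function~$h$ is the cover function of~\cite{BGPZ} in other coordinates. The independence of random choices in different trees is used for matching in~\cite{BGPZ}, following Jiang and Zhang. Our adversary hides an independent set and finally attaches a leaf to every other vertex, as in~\cite{TZ}. That paper relies on a construction of Assadi, Jiang and Xiang~\cite{AJX} which, like ours, uses a gambler's-ruin walk. What we add is a way to let one such walk drive a branching process, so that the instance is a tree.

\paragraph{AI disclosure.}
The proofs and the text of this paper were produced by an AI system.

\section{Algorithm Star-or-Split}
\label{sec:alg}

In this section, isolated vertices count as components, and a \emph{star} is a component isomorphic to $K_{1,j}$ for some $j\ge0$. The algorithm computes weights $\vy\in[0,1]^V$ deterministically and keeps a random cover~$X$ with $\Pr[x\in X]=y_x$.

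\paragraph{Intuition.}
A fractional algorithm pays $\max\{0,1-y_u-y_v\}$ for a new edge $(u,v)$, and a credit of $1/8$ per non-trivial component then suffices for the ratio~$7/4$. Our random choices at $u$ and~$v$ are independent, so we pay the larger amount $(1-y_u)(1-y_v)$. This raises the credit that we need to $9/64$, which is more than a single edge provides.

We therefore let the credit depend on the cover with which the algorithm is compared. A star with at least two edges holds less than $9/64$ against the cover consisting of its center, and more against all other covers. When the component stops being a star, we divide the cost of the new edge between its endpoints so as to even out the difference.

\paragraph{Notation.}
For an arriving edge $(u,v)$, let $d:=(1-y_u)(1-y_v)$. A \emph{split} is a pair $\delta_u,\delta_v\ge0$ with $\delta_u+\delta_v=d$. It gives new weights $y'_u:=y_u+\delta_u$ and $y'_v:=y_v+\delta_v$. Both are at most~$1$, and $y'_u+y'_v=1+y_uy_v$. Define the non-increasing function
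\[
  h(w):=\max\Bigl\{\frac12-w,\ \frac38-\frac w2,\ 0\Bigr\}.
\]
The \emph{slack} of a vertex cover $C$ of a component~$K$ is
\[
  S(C):=\sum_{x\in C}\Bigl(\frac34-h(y_x)\Bigr)-\sum_{x\in K\setminus C}y_x .
\]
The \emph{losses} of a split are
\[
  D_u:=\delta_v-h(y_u)+h(y'_u),\qquad D_v:=\delta_u-h(y_v)+h(y'_v).
\]
Thus the split lowers the slack of a cover that contains $u$ but not~$v$ by exactly~$D_u$.

\paragraph{Parameters.}
Each vertex~$x$ has two \emph{reserves}, determined by its position in the current forest.
\begin{center}
\begin{tabular}{lcc}
\hline
position of $x$ & $64\,\rin_x$ & $64\,\rout_x$\\
\hline
isolated vertex & 16 & 0\\
endpoint of an isolated edge & 8 & 8\\
center of a star with at least two edges & 6 & 12\\
leaf of a star with at least two edges & 12 & 6\\
vertex of a component that is not a star & 9 & 9\\
\hline
\end{tabular}
\end{center}

\begin{definition}
\label{def:alg}
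The algorithm \SoS{} starts with $\vy=\mathbf 0$ and $X=\emptyset$. For an arriving edge $(u,v)$, it selects a split according to the component that this edge creates.
\begin{description}
\item[star.] If the component is a star with $j$ edges, name the endpoints so that $v$ was isolated. Set $\delta_v:=1/2$ if $j=1$, $\delta_v:=5/32$ if $j=2$, and $\delta_v:=0$ if $j\ge3$. Set $\delta_u:=d-\delta_v$.
\item[non-star.] Otherwise, take the split with the least $\delta_u$ among those satisfying
\begin{equation}
\label{eq:rule}
  D_u\le \rin_u+\rout_v-\tfrac9{64},\qquad D_v\le \rout_u+\rin_v-\tfrac9{64},
\end{equation}
where the reserves refer to the forest before the arrival.
\end{description}
If neither endpoint is in~$X$, then \SoS{} uses a fresh coin to add one of them: $u$ with probability $\delta_u/d$, and $v$ with probability $\delta_v/d$. In all cases it replaces $y_u,y_v$ by $y'_u,y'_v$.
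\end{definition}

Every subtree of a star is a star, so the weights in a star come from the first rule alone. An isolated edge has weights $1/2,1/2$. In a larger star, the leaves have weights $1/2,5/32,0,\dots,0$. Its center has weight $27/32$ if there are two leaves, and weight~$1$ if there are more.

\subsection{Competitive ratio}

We need to know that the second rule can always be executed. We prove this in Section~\ref{sec:splits}.

\begin{lemma}[existence of splits]
\label{lem:exists}
Whenever an edge creates a component that is not a star, some split satisfies~\eqref{eq:rule}.
\end{lemma}

\begin{lemma}
\label{lem:round}
On a forest, $X$ is always a vertex cover and $\Pr[x\in X]=y_x$ for every~$x$. This holds for any deterministic rule for selecting splits.
\end{lemma}

\begin{proof}
Each edge has an endpoint in~$X$ once it has been processed. For the probabilities, fix the input and use induction. The part of~$X$ inside a component depends only on the coins of the edges of that component. The endpoints of a new edge $(u,v)$ lie in different components, so both are outside~$X$ with probability $(1-y_u)(1-y_v)=d$. Hence the step increases $\Pr[u\in X]$ by~$\delta_u$ and $\Pr[v\in X]$ by~$\delta_v$.
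\end{proof}

\begin{lemma}
\label{lem:reserve}
At any time, let $C$ be a vertex cover of the component of a vertex~$x$. Then $S(C)\ge\rin_x$ if $x\in C$, and $S(C)\ge\rout_x$ if $x\notin C$.
\end{lemma}

\begin{proof}
We first check stars directly. Adding a vertex of weight~$w$ to a cover raises the slack by $3/4-h(w)+w\ge1/4$. The two covers of an isolated vertex have slacks $1/4$ and~$0$. A minimal cover of an isolated edge has slack $5/8-1/2=8/64$.

In a star with $j\ge2$ edges, the center alone has slack $3/4-1/2-5/32=6/64$. The set of all leaves has slack $5/8+13/32-27/32=12/64$ if $j=2$, and at least $5/8+13/32+1/4-1=18/64$ if $j\ge3$. So every cover other than the center alone has slack at least $12/64$. This gives the claim for the center and for the leaves.

For the other components we show $S(C)\ge9/64$ by induction on time. Let $(u,v)$ be the edge that created the component. Let $S_u$ and $S_v$ be the slacks, before its arrival, of the restrictions of~$C$ to the old components of $u$ and~$v$. If $u\in C$ and $v\notin C$, then
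\begin{align*}
  S(C) &= S_u+S_v-D_u\\
       &\ge \rin_u+\rout_v-D_u && \text{(by the claim for the old components)}\\
       &\ge 9/64. && \text{(by \eqref{eq:rule})}
\end{align*}
The case $v\in C$, $u\notin C$ is symmetric. If $u,v\in C$, then $S(C)\ge S_u+S_v\ge\rin_u+\rin_v\ge12/64$, because $h$ is non-increasing.
\end{proof}

\begin{theorem}
\label{thm:upper}
On forests, \SoS{} satisfies $\E|X|=\size{\vy}\le\frac74\cdot\Opt$ at all times.
\end{theorem}

\begin{proof}
Let $C$ be a smallest vertex cover of the current forest. By Lemma~\ref{lem:reserve}, its restriction to each component has non-negative slack. As $h\ge0$, summing over components gives $\sum_{x\notin C}y_x\le\frac34|C|$. Moreover, $\sum_{x\in C}y_x\le|C|$. Thus $\size{\vy}\le\frac74|C|$, and $\E|X|=\size{\vy}$ by Lemma~\ref{lem:round}.
\end{proof}

\subsection{Existence of splits}
\label{sec:splits}

Fix weights $y_u,y_v\in[0,1]$. Let $\Lambda:=1/4$ if at least one of them belongs to $\{0,1/2\}$, and $\Lambda:=9/32$ otherwise. We bound the sum of the two losses by~$\Lambda$, and then show that this amount can be divided between them at will. We write $z^+:=\max\{z,0\}$.

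\begin{lemma}
\label{lem:sum}
If a split has $D_u\ge0$ and $D_v\ge0$, then $D_u+D_v\le\Lambda$.
\end{lemma}

\begin{proof}
Write $a,b,a',b'$ for $y_u,y_v,y'_u,y'_v$. By symmetry, assume $a'\ge b'$. We have $a'+b'=1+ab$ and
\[
  D:=D_u+D_v=(1-a)(1-b)-h(a)-h(b)+h(a')+h(b').
\]

Suppose first that $a'\le3/4$. Then $a',b'\in[1/4,3/4]$, so $h(a')+h(b')=1/4-ab/2$. Since $w+h(w)\ge\frac12+\frac12(w-\frac14)^+$ for all~$w$,
\[
  D\le\tfrac14+\tfrac12\Bigl[ab-\bigl(a-\tfrac14\bigr)^+-\bigl(b-\tfrac14\bigr)^+\Bigr].
\]
With either variable fixed, the bracket is largest when the other equals~$1/4$. Hence it is at most $1/16$, and it is at most~$0$ if one variable is $0$ or~$1/2$. Thus $D\le\Lambda$.

Suppose now that $a'>3/4$. Then $h(a')=0$, and $D_u\ge0$ says that $b'\ge b+h(a)$. The middle term in the definition of~$h$ gives
\begin{equation}
\label{eq:h}
  1-w\le 2h(w)+\tfrac14 \qquad\text{for all } w.
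\end{equation}
We show $D\le1/4$ for each of the three possible forms of $h(b')$.
\begin{itemize}
\item $h(b')=0$. By~\eqref{eq:h}, $(1-a)(1-b)\le\frac12(1-a)+\frac12(1-b)\le h(a)+h(b)+\frac14$.
\item $h(b')=1/2-b'$. Then $h(b')\le1/2-b-h(a)\le h(b)-h(a)$. So $D\le1-a-2h(a)\le\frac14$ by~\eqref{eq:h}.
\item $h(b')=3/8-b'/2$. Then $h(b')\le\frac38-\frac b2-\frac12h(a)$, while $h(b)\ge\frac38-\frac b2+\frac12(\frac14-b)^+$. Therefore
\[
  D\le(1-a)(1-b)-\tfrac32h(a)-\tfrac12\bigl(\tfrac14-b\bigr)^+ .
\]
As a function of~$b$, the right-hand side is affine on $[0,1/4]$ and non-increasing on $[1/4,1]$. At $b=1/4$ it equals $\frac34(1-a-2h(a))\le\frac3{16}$. At $b=0$ it equals $\frac78-a-\frac32h(a)$. This is at most $\frac14$, because $\frac32h(a)\ge\frac12(\frac12-a)+(\frac38-\frac a2)=\frac58-a$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}
\label{lem:divide}
If $P,Q\ge0$ and $P+Q\ge\Lambda$, then some split has $D_u\le P$ and $D_v\le Q$.
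\end{lemma}

\begin{proof}
Parametrize the splits by $\delta_u\in[0,d]$. The sets $\{D_u\le P\}$ and $\{D_v\le Q\}$ are closed. As $h$ is non-increasing, the first contains~$d$ and the second contains~$0$. By Lemma~\ref{lem:sum}, their union is $[0,d]$. An interval is connected, so they intersect.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exists}]
Let $P$ and $Q$ be the right-hand sides in~\eqref{eq:rule}. Suppose that an endpoint, say~$v$, is isolated, so that $\Lambda=16/64$. The new component is not a star. Hence $u$ is a leaf of a star with at least two edges, or its component is not a star. Accordingly, $64\cdot(P,Q)$ is $(3,13)$ or $(0,16)$, and Lemma~\ref{lem:divide} applies.

If no endpoint is isolated, then $P,Q\ge3/64$. We count the endpoints that lie on isolated edges.
\begin{itemize}
\item If there is none, then $P+Q=18/64\ge\Lambda$, and Lemma~\ref{lem:divide} applies.
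\item If there is one, it has weight $1/2$. Then $P+Q=16/64=\Lambda$, and Lemma~\ref{lem:divide} applies.
\item If there are two, then $P=Q=7/64$ and $d=1/4$. The split $\delta_u=\delta_v=1/8$ has $D_u=D_v=4/64$.\qedhere
\end{itemize}
\end{proof}

\section{Adversary Walk-and-Attach}
\label{sec:adv}

With Section~\ref{sec:vertex} in mind, we describe the adversary for growing trees in which each vertex~$x$ appears together with a \emph{cost} $c_x>0$. The algorithm then pays $\Alg:=\sum_xc_xy_x$, and we write $c(C):=\sum_{x\in C}c_x$. In the lower bound of~$7/4$, all costs equal~$1$.

\paragraph{Intuition.}
One color class~$C$ of the tree will be the adversary's cover, and all weight placed on the other class~$I$ will be wasted. A random walk decides gradually which class is which. Each vertex waits until its odds of ending in~$I$ fall to a prescribed level. At that moment it receives a new leaf, and both endpoints of the new edge start waiting for new levels. An endpoint whose level is never reached ends in~$I$. With unit costs, we choose the levels so that this is equally likely for the two endpoints. The waste caused by the edge then does not depend on how the algorithm covers it.

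\paragraph{Notation.}
A \emph{scheme} consists of a finite non-empty set $Z\subset(0,\infty)$ and two maps $\phi,\sigma\colon Z\to Z\cup\{0\}$ with $\phi(s)<s$ and $s\cdot\sigma(s)<1$. The elements of $Z\cup\{0\}$ are called \emph{levels}. Let
\[
  \omega(s):=\frac{s-\phi(s)}{1-s\cdot\sigma(s)},\qquad
  \theta:=\frac1{1+\max Z},\qquad
  G:=\{0,1\}\cup\Bigl\{\frac s{1+s},\ \frac1{1+s} : s\in Z\Bigr\}.
\]
The \emph{walk} of the scheme is a Markov chain on~$G$ that starts at $1-\theta$ and stops at $0$ or~$1$. From any other point it moves to one of the two neighboring points of~$G$, with the probabilities that make the expected displacement zero. It is a martingale and stops almost surely.

When the walk is at~$p$, we put $p_x:=p$ for vertices~$x$ of even depth and $p_x:=1-p$ for vertices of odd depth. The \emph{odds} of~$x$ are $p_x/(1-p_x)\in[0,\infty]$.

\begin{definition}
\label{def:adv}
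Fix a scheme, a probability distribution $\mu_0$ on its levels, and an integer $n\ge1$. The adversary \textsc{Walk-and-Attach} starts from a root of depth~$0$ and cost~$1$, whose level is drawn from~$\mu_0$ independently of the walk.
\begin{description}
\item[growth.] Before each move of the walk, every vertex~$u$ of depth less than~$n$ whose odds equal its current level $s>0$ \emph{fires}; older vertices fire first. A firing attaches to~$u$ a new leaf~$v$ of cost $\omega(s)\cdot c_u$ and level $\sigma(s)$, and changes the level of~$u$ to $\phi(s)$.
\item[completion.] When the walk stops, let $C:=\{x:p_x=0\}$ and $I:=\{x:p_x=1\}$. Each $x\in C$ then receives one more leaf, of cost~$c_x$.
\end{description}
\end{definition}

A vertex fires at most $|Z|$ times, so only finitely many instances can arise. The set~$C$ is a vertex cover of the final tree.

\paragraph{Parameters.}
For a level~$\tau$, let $O(\tau)$ be the set of positive terms of the decreasing sequence $\tau,\phi(\tau),\phi(\phi(\tau)),\dots,0$. Write $[s]$ for the unit point mass at~$s$. Starting from $\mu_0$, define measures on the levels by
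\begin{equation}
\label{eq:mu}
  \mu_{j+1}:=\sum_{\tau}\mu_j(\tau)\sum_{s\in O(\tau)}s\cdot\omega(s)\cdot[\sigma(s)],
\end{equation}
and let
\[
  A_n:=\sum_{j=0}^{n}\sum_\tau\mu_j(\tau),\qquad
  B_n:=\sum_{j=0}^{n-1}\sum_\tau\tau\cdot\mu_j(\tau).
\]

\subsection{Forced cost}

\begin{theorem}
\label{thm:scheme}
The adversary of Definition~\ref{def:adv} satisfies $\E[c(C)]=\theta A_n$, and every deterministic online fractional algorithm pays $\E[\Alg]\ge\theta(A_n+B_n)$. In particular, its competitive ratio on these instances is at least $1+B_n/A_n$.
\end{theorem}

Fix the algorithm. The \emph{history} at a given moment consists of the initial level of the root and the moves of the walk so far. It determines the current tree and the current weights. There are boundedly many firings and each occurs at a stopping time. So, in the expectation of a sum over firings, we may condition each term on the history at its firing.

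Suppose that $p_x=p\in(0,1)$ at such a moment, and let $s\le p/(1-p)$ be a level. The process $p_x$ is a martingale that moves between neighboring points of~$G$, and $q:=s/(1+s)$ belongs to~$G$. Conditionally on the history, optional stopping gives
\begin{equation}
\label{eq:ruin}
\begin{aligned}
  \Pr[x\in C]&=1-p,\\
  \Pr[\text{the odds of $x$ never equal $s$ from now on}]&=\frac{p-q}{1-q}=p-(1-p)\,s .
\end{aligned}
\end{equation}
The second event implies $x\in I$.

Let $\tau_x$ be the level with which $x$ is created. If $x$ has depth less than~$n$, its odds are never below its current level. Indeed, this holds at its creation, the walk skips no point of~$G$, and a positive level is lowered as soon as the odds reach it. The odds of a vertex of~$C$ end at~$0$. Consequently,
\begin{equation}
\label{eq:orbit}
  \text{each $u\in C$ of depth less than $n$ fires exactly once at every level in $O(\tau_u)$,}
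\end{equation}
and it fires at no other level.

\begin{lemma}
\label{lem:mass}
For $0\le j\le n$ and each level~$\tau$, the vertices $x\in C$ of depth~$j$ with $\tau_x=\tau$ have expected total cost $\theta\mu_j(\tau)$.
\end{lemma}

\begin{proof}
The root is in~$C$ with probability~$\theta$, which gives the case $j=0$. Suppose that $u$ fires at level~$s$ and creates~$v$. At this moment $p_u=s/(1+s)$, so, conditionally on the history,
\[
  c_v\cdot\Pr[v\in C]=\omega(s)\,c_u\cdot\frac s{1+s}=s\,\omega(s)\cdot c_u\cdot\Pr[u\in C].
\]
Sum this over all firings at level~$s$ of vertices of depth $j<n$, and take expectations. By~\eqref{eq:orbit} and induction, the right-hand side becomes $s\,\omega(s)\sum_{\tau:\,s\in O(\tau)}\theta\mu_j(\tau)$. The vertices created by these firings have initial level $\sigma(s)$. Summing over~$s$ gives the recurrence~\eqref{eq:mu}.
\end{proof}

\begin{lemma}
\label{lem:waste}
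The final weights satisfy $\E\bigl[\sum_{x\in I}c_xy_x\bigr]\ge\theta B_n$.
\end{lemma}

\begin{proof}
Consider a firing~$f$ in which $u$, at level~$s$, creates~$v$. We say that $u$ \emph{escapes} after~$f$ if its odds never equal $\phi(s)$ afterwards. Likewise, $v$ escapes after~$f$ if its odds never equal $\sigma(s)$ afterwards. By~\eqref{eq:ruin}, the conditional probabilities of these events are
\[
  \frac{s-\phi(s)}{1+s}\qquad\text{and}\qquad\frac{1-s\,\sigma(s)}{1+s}.
\]
Multiplying them by $c_u$ and by $c_v=\omega(s)\,c_u$, respectively, gives the same number
\[
  \lambda_f:=c_u\cdot\frac{s-\phi(s)}{1+s}=c_u\,(s-\phi(s))\cdot\Pr[u\in C\mid\text{history}].
\]
A vertex that escapes ends in~$I$ and takes part in no later firing. In particular, it escapes after at most one firing. Let $y^f_u,y^f_v$ be the weights just after the algorithm has covered the edge of~$f$. Then
\begin{align*}
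  \E\Bigl[\sum_{x\in I}c_xy_x\Bigr]
  &\ge\E\Bigl[\sum_f\lambda_f\,(y^f_u+y^f_v)\Bigr] && \text{(as weights never decrease)}\\
  &\ge\E\Bigl[\sum_f\lambda_f\Bigr] && \text{(as $y^f_u+y^f_v\ge1$)}\\
  &=\E\Bigl[\sum_f c_u\,(s-\phi(s))\cdot\mathbf 1[u\in C]\Bigr] && \text{(by the formula for $\lambda_f$)}\\
  &=\E\Bigl[\sum_{u\in C,\ \mathrm{depth}(u)<n}c_u\tau_u\Bigr] && \text{(by \eqref{eq:orbit} and telescoping)}\\
  &=\theta B_n. && \text{(by Lemma~\ref{lem:mass})}\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scheme}]
Lemma~\ref{lem:mass} gives $\E[c(C)]=\theta A_n$. The completion edges are pairwise disjoint and avoid~$I$, and the algorithm pays at least $c(C)$ on their endpoints. Adding the bound of Lemma~\ref{lem:waste} gives $\E[\Alg]\ge\theta(A_n+B_n)$. The last claim follows from $\Opt\le c(C)$.
\end{proof}

\subsection{Optimizing constants}

Two positive levels are enough to match Theorem~\ref{thm:upper}.

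\begin{theorem}
\label{thm:lower}
Suppose that an online fractional algorithm satisfies $\size{\vy}\le\rho\cdot\Opt+b$, for constants $\rho\ge1$ and~$b$, on all growing trees of maximum degree at most four. Then $\rho\ge7/4$.
\end{theorem}

\begin{proof}
Take $Z=\{1,\frac12\}$ with
\[
  \phi(1)=\sigma(1)=\tfrac12,\qquad \phi(\tfrac12)=0,\qquad \sigma(\tfrac12)=1 .
\]
Then $\omega(1)=\omega(\frac12)=1$, so all costs equal~$1$. A vertex has at most one parent, two children from firings, and one child from the completion. Its degree is thus at most four.

The recurrence~\eqref{eq:mu} maps $[1]$ to $[\frac12]+\frac12[1]$, and it maps $[\frac12]$ to $\frac12[1]$. Hence it fixes the distribution $\mu_0:=\frac12[1]+\frac12[\frac12]$, whose mean is~$3/4$. So $A_n=n+1$, $B_n=3n/4$ and $\theta=1/2$. Theorem~\ref{thm:scheme} yields
\[
  \frac{n+1}2+\frac{3n}8\le\rho\cdot\frac{n+1}2+b .
\]
Letting $n\to\infty$ gives $\rho\ge7/4$.
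\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:lower} together give our main result.

\begin{corollary}
\label{cor:main}
The optimal competitive ratio of online vertex cover on forests under edge arrivals is $7/4$, both for fractional and for randomized integral algorithms. The same holds for growing trees, and under any bound $\Delta\ge4$ on the maximum degree.
\end{corollary}

\section{Extensions}

\subsection{Smaller degrees}

We now treat the degree bounds not covered by Corollary~\ref{cor:main}. Both constants below are familiar from the fractional setting. Buchbinder, Segev and Tkach~\cite{BST} attain $3/2$ for degree two. The constant $(9-\sqrt5)/4$ is Bromblik's lower bound, and it is the reciprocal of the optimal matching ratio for degree three, which the primal-dual algorithm of Pashkovich and Snow~\cite{PS} attains. Our addition is that integral covers achieve these ratios on forests. We include the lower bounds because they are immediate from Theorem~\ref{thm:scheme}.

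\begin{theorem}
\label{thm:degree}
On forests of maximum degree at most~$\Delta$, the optimal ratio of fractional and of randomized integral algorithms is $3/2$ for $\Delta=2$, and $(9-\sqrt5)/4$ for $\Delta=3$.
\end{theorem}

\begin{proof}
Let $\gamma:=(\sqrt5-1)/2$, so that $\gamma(1+\gamma)=1$. The claimed ratio is $1+\alpha$, where $\alpha:=1/2$ for $\Delta=2$ and $\alpha:=1-\gamma/2$ for $\Delta=3$.

\emph{Lower bounds.} Let $\mu_0=[1]$. For $\Delta=2$, take $Z=\{1\}$ and $\phi(1)=\sigma(1)=0$. Then $B_1/A_1=1/2$. For $\Delta=3$, take $Z=\{1,\gamma\}$ with $\phi(1)=\sigma(1)=\sigma(\gamma)=\gamma$ and $\phi(\gamma)=0$. Then $\mu_j=(1+\gamma)\gamma^{j-1}[\gamma]$ for $j\ge1$. Hence $A_n\to2/(1-\gamma)$ and $B_n\to(2-\gamma)/(1-\gamma)$, so $B_n/A_n\to\alpha$. Both schemes have $\omega\equiv1$. The root fires at most $\Delta-1$ times and any other vertex at most $\Delta-2$ times, so the degree bound holds.

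\emph{Upper bounds.} Let $h_0(w):=\alpha$, $h_{\Delta-1}(w):=0$ and $h_\Delta(w):=w-1$. For $\Delta=3$, let also $h_1(w):=\frac12-\gamma\min\{w,\frac12\}$. On $[0,1]$ we have $\min h_i\ge\max h_{i+1}$ for each $i<\Delta$. For an arriving edge $(u,v)$ whose endpoints have old degrees $i\ge j$, we select a split with
\begin{equation}
\label{eq:deg}
  \delta_v\le h_i(y_u)-h_{i+1}(y'_u),\qquad \delta_u\le h_j(y_v)-h_{j+1}(y'_v).
\end{equation}
Both right-hand sides are always non-negative. The following cases show that such a split exists.
\begin{itemize}
\item $i=\Delta-1$. Take $\delta_u=0$ and $\delta_v=d\le1-y_u$.
\item $i=j=0$. Take $\delta_u=\delta_v=1/2=\alpha-h_1(1/2)$.
\item $\Delta=3$ and $i=j=1$. As $\gamma\le3/4$, we have $h_1(w)\ge(1-w)^2/2$ on $[0,1/2]$, and hence on $[0,1]$. So $d\le h_1(y_u)+h_1(y_v)$, which suffices because $h_2=0$.
\item $\Delta=3$, $i=1$ and $j=0$. Take $\delta_v=\min\{d,h_1(y_u)\}$. If $\delta_u=0$, we are done. Otherwise $\frac12-\gamma y_u\le\delta_v\le\frac12$, so $(1+\gamma)\delta_v\ge\frac{1+\gamma}2-y_u$. Therefore $\delta_u=1-y_u-\delta_v\le\frac{1-\gamma}2+\gamma\delta_v=\alpha-h_1(\delta_v)$.
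\end{itemize}
Fix a prefix of the input and a smallest vertex cover~$C$ of it. Consider the quantity
\[
  \sum_{x\in C}\bigl(\alpha-h_{\deg x}(y_x)\bigr)-\sum_{x\notin C}y_x ,
\]
evaluated with the current degrees and weights. It starts at~$0$, and by~\eqref{eq:deg} no edge of the prefix decreases it. Since $h_i(w)\ge w-1$ for all~$i$, we get $\size{\vy}\le(1+\alpha)|C|$. Lemma~\ref{lem:round} turns $\vy$ into an integral cover of the same expected size.
\end{proof}

\subsection{Vertex costs and vertex arrivals}
\label{sec:vertex}

Let $k\approx1.1997$ be the positive solution of $k\tanh k=1$. Then $\cosh k=k\sinh k$, $k^2-1=1/\sinh^2k$ and $(k+1)/(k-1)=e^{2k}$. Wang and Wong~\cite{WW} gave an algorithm for fractional vertex cover under general vertex arrivals, on arbitrary graphs and with vertex costs, whose competitive ratio is
\[
  \rho^\star:=1+\Bigl(\frac{k+1}2\Bigr)^{\frac{k+1}{2k}}\Bigl(\frac{k-1}2\Bigr)^{\frac{k-1}{2k}}
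  =1+\frac e{2\sinh k}\approx1.9008 .
\]
We show that it is optimal. The proof does not use their result.

\begin{theorem}
\label{thm:vertex}
No online fractional or randomized algorithm has competitive ratio below~$\rho^\star$ on growing trees with vertex costs. The same holds for bipartite graphs with unit costs under general vertex arrivals.
\end{theorem}

We use schemes whose levels fill an interval in the limit. For $t\in[-1,1]$, let
\[
  s(t):=e^t\Bigl(\frac{\cosh kt}k-\sinh kt\Bigr).
\]
Then $s(1)=0$, and
\begin{equation}
\label{eq:s}
  s'(t)=-\frac{k^2-1}k\,e^t\cosh kt<0,\qquad
  1-s(t)s(-t)=\frac{k^2-1}{k^2}\cosh^2kt>0 .
\end{equation}
For a continuous function $\psi$ on $[-1,1]$, define
\[
  (T\psi)(t):=\int_t^1g(z)\,\psi(-z)\,dz,\qquad\text{where}\quad
  g(t):=\frac{-s(t)s'(t)}{1-s(t)s(-t)}=e^{2t}(1-k\tanh kt).
\]
The operator $T$ is the continuous counterpart of~\eqref{eq:mu}. As in Theorem~\ref{thm:lower}, we look for an invariant distribution.

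\begin{lemma}
\label{lem:nu}
There is a probability measure $\nu$ on $[-1,1]$, with a continuous density, such that $\int T\psi\,d\nu=\int\psi\,d\nu$ for all continuous~$\psi$, and $\int s\,d\nu=\rho^\star-1$.
\end{lemma}

\begin{proof}
Let $M(t):=kt/\cosh kt+\sinh kt+k\cosh kt$ and $N(t):=e^{-t}M(t)$. Then
\begin{equation}
\label{eq:M}
  M(t)+M(-t)=2k\cosh kt,\qquad
  \bigl(M(t)\cosh kt\bigr)'=2k\cosh^2kt\cdot(1+k\tanh kt).
\end{equation}
We have $M(-1)\cosh k=\sinh k\cdot(k\sinh k-\cosh k)=0$, and the derivative in~\eqref{eq:M} is non-negative on $[-1,1]$. So $N\ge0$ on this interval, $N(-1)=0$, and $N(1)=2k\cosh k/e$.

Divide the second identity in~\eqref{eq:M} by $\cosh kt$ and substitute the first. This gives $M'(t)-M(t)=(1+k\tanh kt)\,M(-t)$, that is,
\[
  N'(t)=g(-t)\,N(-t)\ge0 .
\]
Let $\nu$ have density $N'/N(1)$. Exchanging the order of integration, we get
\[
  \int_{-1}^1(T\psi)(t)\,N'(t)\,dt=\int_{-1}^1N(z)\,g(z)\,\psi(-z)\,dz=\int_{-1}^1N'(-z)\,\psi(-z)\,dz ,
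\]
which is the claimed invariance. For the mean,
\begin{align*}
  \int_{-1}^1s(t)N'(t)\,dt
  &=\frac{k^2-1}k\int_{-1}^1M(t)\cosh kt\,dt && \text{(by parts and \eqref{eq:s})}\\
  &=(k^2-1)\int_{-1}^1\cosh^2kt\,dt && \text{(by \eqref{eq:M})}\\
  &=(k^2-1)\Bigl(1+\frac{\sinh k\cosh k}k\Bigr)=k^2 . && \text{(as $\cosh k=k\sinh k$)}
\end{align*}
Dividing by $N(1)$ gives $ek/(2\cosh k)=e/(2\sinh k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vertex}]
For an integer $m\ge1$ and $0\le i\le m$, let $t_i:=-1+2i/m$ and $s_i:=s(t_i)$. Take $Z=\{s_0,\dots,s_{m-1}\}$ and, for $i<m$,
\[
  \phi(s_i):=s_{i+1},\qquad \sigma(s_i):=s_{m-i}=s(-t_i),\qquad \mu_0(s_i):=\nu([t_i,t_{i+1}]).
\]
By~\eqref{eq:s}, this is a scheme. Identify the level $s_i$ with the point~$t_i$, so that each $\mu_j$ becomes a measure on $[-1,1]$.

We claim that, for each fixed~$j$, the measure $\mu_j$ converges weakly to~$\nu$ as $m\to\infty$. This is clear for $j=0$. For a continuous~$\psi$, the recurrence~\eqref{eq:mu} gives
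\[
  \int\psi\,d\mu_{j+1}=\sum_{i=0}^m\mu_j(t_i)\sum_{\ell=i}^{m-1}s_\ell\,\omega(s_\ell)\,\psi(-t_\ell).
\]
Here $s_\ell\,\omega(s_\ell)=\frac2m\,g(t_\ell)+O(m^{-2})$ uniformly in~$\ell$. So the inner sum equals $(T\psi)(t_i)+o(1)$ uniformly in~$i$. If $\mu_j$ converges weakly to~$\nu$, then its total mass stays bounded, and the right-hand side tends to $\int T\psi\,d\nu=\int\psi\,d\nu$. This proves the claim.

For fixed~$n$, it follows that $A_n\to n+1$ and $B_n\to n(\rho^\star-1)$. Taking first $n$ and then $m$ large, we make $1+B_n/A_n$ arbitrarily close to~$\rho^\star$. Theorem~\ref{thm:scheme} now gives the first statement.

For the second, consider a $\rho$-competitive algorithm for bipartite graphs with unit costs. Fix $n$, $m$ and a large number~$L$. Replace each vertex~$x$ of the adversary's tree by $\lceil Lc_x\rceil$ copies. When $x$ appears, present its copies one by one, each adjacent to all copies of the parent of~$x$, if there is one. The resulting graph is bipartite.

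Let $y_x$ be the least weight of a copy of~$x$. This defines an online fractional cover of the tree. The copies of the vertices of~$C$ cover the bipartite graph, so
\[
  L\sum_xc_xy_x\le\rho\sum_{x\in C}\lceil Lc_x\rceil\le\rho\,\bigl(L\cdot c(C)+|C|\bigr).
\]
Take expectations, apply Theorem~\ref{thm:scheme}, and let $L\to\infty$. We obtain $\rho\ge1+B_n/A_n$ again, and hence $\rho\ge\rho^\star$.
\end{proof}

\begin{thebibliography}{BGPZ26}

\bibitem[AJX26]{AJX}
Sepehr Assadi, Max Jiang, and Mars Xiang.
\newblock Semi-streaming matching in a single pass II: Greedy is optimal.
\newblock arXiv:2607.14656, 2026.

\bibitem[BBD$^+$26]{BBD}
J\'ulia Balig\'acs, Bart{\l}omiej Bosek, Yann Disser, Andreas Emil Feldmann, Grzegorz Gutowski, Katarzyna K\k{e}pi\'nska, Pawe{\l} Putra, and Anna Zych-Pawlewicz.
\newblock Online and incremental fractional vertex cover on trees.
\newblock In \emph{Proc. 34th ESA}, LIPIcs 388, pages 158:1--158:15, 2026.

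\bibitem[BGPZ26]{BGPZ}
Bart{\l}omiej Bosek, Grzegorz Gutowski, Pawe{\l} Putra, and Anna Zych-Pawlewicz.
\newblock Tight competitive bounds for online matching on forests.
\newblock arXiv:2611.12210, 2026.

\bibitem[Bie26]{Bie}
Marcin Bienkowski.
\newblock A 1.764-competitive algorithm for online fractional vertex cover on forests.
\newblock arXiv:2611.12237, 2026.

\bibitem[BST19]{BST}
Niv Buchbinder, Danny Segev, and Yevgeny Tkach.
\newblock Online algorithms for maximum cardinality matching with edge arrivals.
\newblock \emph{Algorithmica}, 81(5):1781--1799, 2019.

\bibitem[Lu26]{Lu}
Tianhang Lu.
\newblock A new lower bound for online vertex cover under vertex arrivals.
\newblock arXiv:2608.09210, 2026.

\bibitem[PS26]{PS}
Kanstantsin Pashkovich and Thomas Snow.
\newblock Online algorithm for fractional matchings with edge arrivals in graphs of maximum degree three.
\newblock arXiv:2602.07355, 2026.

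\bibitem[Tan26]{Tan}
Zhihao Gavin Tang.
\newblock Optimal competitive ratio of two-sided online bipartite matching.
\newblock arXiv:2602.18049, 2026.

\bibitem[TZ26]{TZ}
Zhihao Gavin Tang and Yuhao Zhang.
\newblock A tight bound on online vertex cover under edge arrivals.
\newblock arXiv:2608.04994, 2026.

\bibitem[WW15]{WW}
Yajun Wang and Sam Chiu-wai Wong.
\newblock Two-sided online bipartite matching and vertex cover: Beating the greedy algorithm.
\newblock In \emph{Proc. 42nd ICALP}, 2015. Full version: arXiv:1305.1694.

\end{thebibliography}

\end{document}
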